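\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pw}{\operatorname{pw}}
\newcommand{\Push}{\operatorname{Push}}

\begin{document}

\title[Rerouting planar graphs]{All planar graphs can be rerouted on a
  surface if and only if it is nonorientable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that on a closed nonorientable surface, any two drawings of
  a planar graph inside a disc are connected by rerouting one edge at
  a time. This fails on every orientable surface, and the genus needed
  for planar graphs with $n$ vertices has order exactly $\sqrt n$.
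\end{abstract}

\maketitle

\section{Introduction}

An \emph{embedding} of a finite simple graph $G$ in a closed connected
surface $\Sigma$ represents the vertices by distinct points and the
edges by simple arcs that meet only at common endpoints. A \emph{move}
replaces the arc of one edge by any other arc with the same endpoints,
provided that the result is again an embedding. Two embeddings $E$ and
$E'$ are \emph{equivalent}, written $E\sim E'$, if they are connected
by finitely many moves. The vertices stay where they are during this
process, so equivalent embeddings have the same vertex positions.

This relation was introduced by Ito et al.\ \cite{Ito23}, who showed
that in the plane there are inequivalent embeddings of a graph
consisting of just two disjoint edges. Handles help. Brand et al.\
\cite{Brand26} proved that on an orientable surface of positive genus,
any two embeddings of a forest with the same vertex positions are
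equivalent.

We say that $E$ is a \emph{disc embedding} if it lies in the interior
of a closed disc in $\Sigma$. For example, a drawing in the interior
of a fundamental polygon is a disc embedding. For such drawings, Brand
et al.\ extended their result to series-parallel graphs, and they left
the following problems open \cite[Section 7, Problems 2 and
3]{Brand26}. Does the result extend to all planar graphs? The missing
step is to turn a 3-connected planar graph into its mirror image. And
for which planar graphs are there positive results on nonorientable
surfaces?

We answer both questions for disc embeddings. A single crosscap is
enough for every planar graph.

\begin{theorem}\label{theorem:nonorientable}
  On a closed nonorientable surface, any two disc embeddings of a
  planar graph with the same vertex positions are equivalent.
\end{theorem}

On orientable surfaces the answer is governed by pathwidth. A
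\emph{path decomposition} of $G$ is a sequence of sets of vertices,
called bags, such that the bags containing any given vertex form a
nonempty interval, and the two ends of each edge share a bag. The
\emph{pathwidth} $\pw(G)$ is the least $k$ for which there is a path
decomposition with bags of size at most $k+1$.

\begin{theorem}\label{theorem:upper}
  Let $G$ be a planar graph. On the closed orientable surface of genus
  $g\ge\pw(G)+1$, any two disc embeddings of $G$ with the same vertex
  positions are equivalent.
\end{theorem}

Given a disc embedding, we can parametrize the disc so that the
vertices lie on a diameter. Reflecting in that diameter yields a
\emph{mirror image} with the same vertex positions.

\begin{theorem}\label{theorem:lower}
  Let $G$ be a triangulation of the sphere with at least four vertices
  in which every 3-cycle bounds a face. Draw it in a disc in the
  closed orientable surface of genus $g$. If this embedding is
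  equivalent to a mirror image, then
  \begin{displaymath}
    \pw(G)\le 24g+13.
  \end{displaymath}
\end{theorem}

So for these triangulations, the genus needed for mirroring is
determined up to multiplicative and additive constants. Let $g(n)$ be
the least number such that on every closed orientable surface of genus
at least $g(n)$, any two disc embeddings of a planar graph with at
most $n$ vertices and the same vertex positions are equivalent.

\begin{corollary}\label{cor:main}
  The conclusion of \Cref{theorem:nonorientable} fails on every closed
  orientable surface. Moreover, $g(n)=\Theta(\sqrt n)$.
\end{corollary}

Our counterexamples are large, and the constant in
\Cref{theorem:lower} is unlikely to be optimal.

\begin{question}
  Which 3-connected planar graphs can be turned into their mirror
  images on the torus?
\end{question}

\subsection{Some remarks}

All arcs, subsurfaces, homeomorphisms and isotopies are piecewise
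linear. Orientable surfaces come with an orientation. A homeomorphism
of $\Sigma$ is \emph{admissible} if it preserves the orientation or
$\Sigma$ is nonorientable. We often use the disc theorem: two
embeddings of a closed disc in $\Sigma$ are ambient isotopic if they
both preserve orientation or if $\Sigma$ is nonorientable.

Both positive results rest on \Cref{cor:loose}, which says that fixing
the vertices is no restriction when the target is a disc embedding.
Its orientable case is close to the sufficient conditions in
\cite{Brand26}. We give a proof that works on all surfaces other than
the sphere. The shortcutting in \Cref{lemma:star} is a version of the
standard surgery of arcs used by Hatcher \cite{Hatcher91}. The
graph-theoretic inputs are Whitney's theorem on flips and a
monotonicity lemma of Bienstock and Seymour. They are stated where
they are used.

\section{Letting the vertices travel}

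\begin{lemma}\label{lemma:star}
  Suppose $E$ and $E'$ have the same vertex positions and agree on all
  edges not incident with a vertex $v$. Then $E\sim E'$.
\end{lemma}
\begin{proof}
  Let $a_1,\ldots,a_d$ and $b_1,\ldots,b_d$ be the arcs of the edges
  at $v$ in $E$ and in $E'$. By perturbing the $b_j$ one at a time, we
  may assume that their interiors meet the $a_i$ in finitely many
  transverse crossings.

  Suppose some $a_i$ has a crossing. Let $p$ be its crossing closest
  to $v$, and say $p\in b_j$. The interior of the segment of $a_i$
  from $v$ to $p$ is disjoint from $E'$. Replace the part of $b_j$
  between $v$ and $p$ by an arc running closely alongside this
  segment, on the side where $b_j$ continues after $p$. This is a
  move, and it reduces the number of crossings.

  Once there are no crossings, replacing $b_j$ by $a_j$ for
  $j=1,\ldots,d$ is a sequence of moves.
\end{proof}

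Let $V\subset\Sigma$ be the set of vertices of an embedding $E$.
Denote by $H(E)$ the set of admissible homeomorphisms $h$ that fix $V$
pointwise and satisfy $hE\sim E$.

\begin{lemma}\label{lemma:group}
  The set $H(E)$ is a group, and it depends only on the equivalence
  class of $E$. It contains every homeomorphism isotopic to the
  identity relative to $V$.
\end{lemma}
\begin{proof}
  The first two claims hold because homeomorphisms carry moves to
  moves. For the third, cover $\Sigma$ by small open discs such that
  the edges meeting any one disc have a common endpoint. By the
  fragmentation of isotopies (see \cite{HudsonZeeman64}), a
  homeomorphism isotopic to the identity relative to $V$ is a product
  of homeomorphisms that fix $V$ and are each supported in one of
  these discs. Every factor is in $H(E)$ by \Cref{lemma:star}.
\end{proof}

\begin{lemma}\label{lemma:clearing}
  Let $M\subset\Sigma$ be a compact subsurface whose boundary is a
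  single circle disjoint from $E$. Let $\alpha$ be a simple arc from a
  vertex $w\notin M$ to $\partial M$ whose interior avoids $M$ and
  $V$. Then $E$ is equivalent to an embedding that agrees with $E$ in
  $M$ and meets $\alpha\cup\partial M$ only in $w$.
\end{lemma}
\begin{proof}
  Perturb the edges outside $M$ to be transverse to $\alpha$. Let $p$
  be the crossing closest to $M$ along $\alpha$, and let $e$ be the
  edge through $p$. Reroute $e$ so that just before reaching $p$ it
  follows $\alpha$ to $M$, goes once around $\partial M$, and returns
  on the other side of $\alpha$. This move removes the crossing $p$
  and creates no new ones. Repeat.
\end{proof}

For $v\in V$ and $\gamma\in\pi_1(\Sigma\setminus(V\setminus\{v\}),v)$,
let $\Push(\gamma)$ be the homeomorphism obtained by pushing $v$ along
$\gamma$. It is defined up to isotopy relative to $V$, which is
harmless by \Cref{lemma:group}. We need the following consequence of
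the Birman exact sequence \cite{Birman69}, \cite[Section
4.2]{FarbMargalit12}, obtained by forgetting the points one at a time.
If a homeomorphism is isotopic to the identity and fixes $V$
pointwise, then it is isotopic relative to $V$ to a product of such
pushes. This does not require orientability.

\begin{proposition}\label{prop:everything}
  If $\Sigma$ is not the sphere and $E$ is a disc embedding, then
  $H(E)$ contains every admissible homeomorphism that fixes $V$
  pointwise.
\end{proposition}
\begin{proof}
  Let $D$ be a closed disc containing $E$ in its interior, and let $M$
  be the closure of $\Sigma\setminus D$. Choose disjoint simple arcs
  $\alpha_w\subset D$ joining the vertices $w\in V$ to $\partial D$.

  First we show that pushing $w$ along any loop in $M\cup\alpha_w$
  gives an element of $H(E)$. By \Cref{lemma:group,lemma:clearing}, we
  may replace $E$ by an embedding that meets $M\cup\alpha_w$ only in
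  $w$. The push can be supported in a thin neighborhood of
  $M\cup\alpha_w$. Then it changes only edges at $w$, and
  \Cref{lemma:star} applies.

  Now fix $v\in V$. Let $P=\pi_1(\Sigma\setminus(V\setminus\{v\}),v)$,
  and let $Q\subset P$ be the subgroup of those $\gamma$ with
  $\Push(\gamma)\in H(E)$. We have just seen that $Q$ contains the
  loops in $M\cup\alpha_v$. It is also invariant under $H(E)$, since
  $h\Push(\gamma)h^{-1}=\Push(h\gamma)$.

  Let $w\ne v$. As $M$ is not a disc, it contains a Moebius band or a
  one-holed torus, and hence two simple closed curves that cross
  exactly once. Join one of them to $v$ via $\alpha_v$ and the other
  to $w$ via $\alpha_w$, without creating further crossings. This
  yields loops $\gamma\subset M\cup\alpha_v$ at $v$ and
  $\eta\subset M\cup\alpha_w$ at $w$ that cross exactly once. The
  homeomorphism $h=\Push(\eta)$ is in $H(E)$. It modifies $\gamma$ by
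  a finger that starts at the crossing, follows $\eta$ and passes
  around $w$. Therefore $Q$ contains the loop
  \begin{displaymath}
    x_w=h(\gamma)\,\gamma^{-1},
  \end{displaymath}
  which travels to $w$ inside $\alpha_v\cup M\cup\alpha_w$, circles
  $w$ once, and returns the same way.

  The complement of $M\cup\bigcup_w\alpha_w$ is an open disc. So $P$
  is generated by the loops in $M\cup\alpha_v$ together with the
  $x_w$, and we conclude that $Q=P$. Thus $H(E)$ contains every
  homeomorphism that fixes $V$ pointwise and is isotopic to the
  identity.

  Finally, let $h$ be admissible and fix $V$ pointwise. By the disc
  theorem, $h$ is isotopic to some $h'$ that is the identity on $D$.
  Both $h'$ and $(h')^{-1}h$ are in $H(E)$, hence so is $h$.
\end{proof}

Write $E\approx E'$ if $E$ and $E'$ are connected by moves and
admissible homeomorphisms, where the homeomorphisms are allowed to
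displace the vertices.

\begin{corollary}\label{cor:loose}
  Suppose $\Sigma$ is not the sphere, $E'$ is a disc embedding, and
  $E$ has the same vertex positions as $E'$. If $E\approx E'$, then
  $E\sim E'$.
\end{corollary}
\begin{proof}
  Since homeomorphisms carry moves to moves, we have $E\sim hE'$ for a
  single admissible $h$. Comparing vertex positions, we see that $h$
  fixes every vertex. Now apply \Cref{prop:everything}.
\end{proof}

\section{Proof of the nonorientable case}

In this section $\Sigma$ is nonorientable. Let $F$ be an embedding of
$G$ in the sphere $S^2$. Remove a small open disc around a point
$z\notin F$, and embed the remaining closed disc in $\Sigma$. Denote
the $\approx$-class of the resulting disc embedding by $[F]$. Every
disc embedding arises in this way.

\begin{lemma}\label{lemma:well-defined}
  The class $[F]$ does not depend on the choices. It is unchanged by
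  moves in $S^2$ and by homeomorphisms of $S^2$.
\end{lemma}
\begin{proof}
  By the disc theorem, the class depends only on the pair $(F,z)$ up
  to homeomorphism of $S^2$. In particular, $z$ may be moved within a
  face. Let $z$ and $z'$ be nearby points on opposite sides of an edge
  $e$, and let $k$ be a homeomorphism that pushes $z$ to $z'$ along a
  short arc across $e$. Then $(F,z')$ is homeomorphic to
  $(k^{-1}F,z)$, and $k^{-1}F$ differs from $F$ by a move that avoids
  $z$. So the face does not matter either. Finally, any move in $S^2$
  avoids some point, which we can take as $z$.
\end{proof}

Let $\Delta\subset S^2$ be a closed disc whose boundary meets $F$ in
exactly two points $x$ and $y$, both of them vertices. Let $\tau$ be a
reflection of $\Delta$ fixing $x$ and $y$. Replacing $B=F\cap\Delta$
by $\tau(B)$ is called a \emph{flip}.

\begin{theorem}\cite{Whitney33}, \cite[Section 2.6]{MoharThomassen01}
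  \label{theorem:Whitney}
  Any two embeddings of a 2-connected graph in $S^2$ are related by
  finitely many flips and a homeomorphism of $S^2$.
\end{theorem}

The next statement is where an orientation-reversing loop does the
work.

\begin{proposition}\label{prop:flip}
  Flips do not change $[F]$.
\end{proposition}
\begin{proof}
  Choose a $\tau$-invariant disc $\Delta_0\subset\Delta$ with
  $\partial\Delta_0\cap\partial\Delta=\{x,y\}$ that contains
  $B\setminus\{x,y\}$ in its interior. Take $z$ in the interior of
  $\Delta$, outside $\Delta_0$. In $\Sigma$, the circle
  $\partial\Delta$ then bounds a nonorientable subsurface $U$
  containing $\Delta_0$. Let $\iota:\Delta_0\to U$ be the inclusion.

  There is an embedding $r:\Delta_0\to U$, whose image meets
  $\partial U$ only in $x$ and $y$, such that
  \begin{displaymath}
    r=\iota \text{ near } y
    \qquad\text{and}\qquad
    r=\iota\tau \text{ near } x.
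  \end{displaymath}
  Indeed, keep two small wedges of $\Delta_0$ at $x$ and $y$, and join
  them by a thin band in $U$. Since the band can be led through a
  Moebius band, either matching of its two sides is possible.

  For $s\in\{\iota,r,\iota\tau\}$, let $E_s$ be the embedding in
  $\Sigma$ that consists of $s(B)$ and the part of $F$ outside
  $\Delta$. We show that $E_\iota\approx E_r\approx E_{\iota\tau}$.

  Deleting $x$ and the interiors of its edges from $B$ leaves a
  compact set that meets $\partial\Delta_0$ only in $y$. Let $k$ be a
  homeomorphism of $\Delta_0$, equal to the identity on the boundary,
  that compresses this set into the neighborhood of $y$ where
  $r=\iota$. Replacing $s(B)$ by $sk(B)$ is the effect of a
  homeomorphism of $\Sigma$ supported in $s(\Delta_0)$. After this
  replacement, $E_\iota$ and $E_r$ differ only in edges at $x$. Hence
  $E_\iota\approx E_r$ by \Cref{lemma:star}. Compressing towards $x$
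  instead shows that $E_r\approx E_{\iota\tau}$.
\end{proof}

It remains to reduce the problem to 2-connected graphs.

\begin{lemma}\label{lemma:augment}
  Suppose $G$ has at least three vertices and is not 2-connected. Then
  there are nonadjacent vertices $u$ and $w$ such that every embedding
  $F$ of $G$ in $S^2$ is equivalent to one that extends to $G+uw$.
\end{lemma}
\begin{proof}
  If $G$ is disconnected, choose $u$ and $w$ in different components.
  Some simple closed curve $c$ disjoint from $F$ separates them. Apply
  \Cref{lemma:clearing} in each of the two discs bounded by $c$, with
  the other disc as $M$. Now $u$ and $w$ are both joined to $c$ by
  arcs that avoid the rest of the embedding, so the edge $uw$ can be
  drawn.

  Otherwise $G$ is connected and has a cut vertex $v$. Let
  $C_1,C_2,\ldots$ be the components of $G-v$, and choose neighbors
  $u\in C_1$ and $w\in C_2$ of $v$. One boundary circle of a thin
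  regular neighborhood of $C_i$ separates $C_i$ from $v$. It bounds a
  disc $\Delta_i\supset C_i$ that misses $v$. Each $C_j$ is joined to
  $v$ by an edge avoiding the other components, so these discs are
  pairwise disjoint. The edges from $v$ to $C_i$ cross
  $\partial\Delta_i$ once each.

  Redraw the edges at $v$ outside the discs as follows. Join $v$ to
  the $\Delta_i$ by thin strips that are disjoint away from $v$, with
  the first two strips adjacent at $v$. Lead the edges to $C_i$ along
  the $i$th strip, and let them fan out around $\partial\Delta_i$. In
  each strip, any one edge can be made outermost on a prescribed side.
  So we can make $vu$ and $vw$ consecutive at $v$, and then draw $uw$
  alongside them. The new embedding of $G$ is equivalent to $F$ by
  \Cref{lemma:star}.
\end{proof}

\begin{proof}[Proof of \Cref{theorem:nonorientable}]
  By \Cref{cor:loose}, it suffices to show that $[F_0]=[F_1]$ for any
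  two embeddings of $G$ in $S^2$. If $G$ has at most two vertices,
  they differ by a homeomorphism. Otherwise we fix the vertex set and
  use downward induction on the number of edges.

  If $G$ is 2-connected, the claim follows from
  \Cref{theorem:Whitney}, \Cref{prop:flip} and
  \Cref{lemma:well-defined}. If not, by
  \Cref{lemma:well-defined,lemma:augment} we may assume that $F_0$ and
  $F_1$ both extend to $G+uw$. The extensions have the same class by
  induction. Erasing $uw$ from a sequence of moves and homeomorphisms
  that connects them gives $[F_0]=[F_1]$.
\end{proof}

\section{Using handles instead}

Now let $\Sigma$ be orientable of genus $g$. Let $F$ be an embedding
in a closed connected oriented surface of genus $g'\le g$. Attach
$g-g'$ handles, compatibly with the orientation, at discs disjoint
from $F$. Identify the result with $\Sigma$ by an
orientation-preserving homeomorphism, and denote the $\approx$-class
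of the embedding so obtained by $[F]_g$.

As in \Cref{lemma:well-defined}, this class does not depend on the
choices, because pushing one foot of a handle across an edge amounts
to a homeomorphism and a move. It is therefore unchanged by moves, by
orientation-preserving homeomorphisms, and by attaching a handle
disjoint from $F$, as long as the genus stays at most $g$.

\begin{proof}[Proof of \Cref{theorem:upper}]
  Place copies $F_0$ and $F_1$ of the two disc embeddings in disjoint
  discs in an oriented sphere, preserving orientations. By
  \Cref{cor:loose}, it suffices to show that $[F_0]_g=[F_1]_g$.

  Write $v^0$ and $v^1$ for the two copies of a vertex $v$. For every
  $v$, choose a handle with one foot next to $v^0$ and the other next
  to $v^1$, and an arc $t_v$ from $v^0$ to $v^1$ that runs over this
  handle. We choose these to be disjoint for different $v$, and to
  meet $F_0\cup F_1$ only in the endpoints of the arcs.

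  A \emph{state} is a partition of the vertices into sets $V_0$, $W$
  and $V_1$ with $|W|\le g$, together with a coloring of the edges by
  $0$ and $1$ in which all edges meeting $V_i$ have color $i$. A state
  defines an embedding of $G$ in a surface of genus $|W|$. Attach the
  handles of the vertices in $W$. Keep the points $v^i$ for
  $v\in V_i$, the arcs $t_w$ for $w\in W$, and the copy in $F_i$ of
  each edge of color $i$. Then collapse each $t_w$ to a point.

  The following operations on states do not change the class
  $[\,\cdot\,]_g$ of this embedding.
  \begin{itemize}
  \item Transferring a vertex $v$ from $V_0$ to $W$. Here $t_v$ is a
    pendant arc, so up to homeomorphism we only add an empty handle.
  \item Recoloring an edge with both ends in $W$. This is a move.
  \item Transferring a vertex from $W$ to $V_1$ when all of its edges
    have color $1$. Up to homeomorphism, this removes an empty handle.
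  \end{itemize}

  Start with all vertices in $V_0$, which gives $F_0$. Go through the
  bags of a path decomposition with bags of size at most
  $\pw(G)+1\le g$. At each bag, transfer its new vertices to $W$, give
  color $1$ to all edges with both ends in the bag, and transfer to
  $V_1$ the vertices that occur in no later bag. All edges at such a
  vertex have color $1$ by then, and $W$ is always contained in the
  current bag. The final state gives $F_1$.
\end{proof}

\section{The obstruction}

For a set $X$ of edges of $G$, let $\partial X$ be the set of vertices
incident both with an edge in $X$ and with an edge not in $X$.

\begin{lemma}\cite[(2.2)]{BienstockSeymour91}\label{lemma:monotone}
  Suppose $X_0,\ldots,X_N$ are sets of edges such that $X_0$ is empty,
  $X_N$ contains all edges, $|X_i\setminus X_{i-1}|\le1$ and
  $|\partial X_i|\le k$ for all $i$. Then there is such a sequence in
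  which each $X_i$ is obtained from $X_{i-1}$ by adding one edge
  $e_i$.
\end{lemma}

In this situation, if $G$ has no isolated vertices, then
$\pw(G)\le k+1$. Indeed, we can take as the $i$th bag the set
$\partial X_{i-1}$ together with the two ends of $e_i$.

For the rest of this section, $G$ is a triangulation as in
\Cref{theorem:lower}. It has $n\ge4$ vertices and $3n-6$ edges, and
all degrees are at least three. Let $F$ be the given disc embedding in
the oriented surface $\Sigma$ of genus $g$.

Let $E$ be any embedding of $G$ in $\Sigma$. The boundary circles of a
regular neighborhood of $E$, oriented so that the neighborhood lies on
their right, trace closed walks in $G$. We call them the \emph{facial
  walks} of $E$. Each directed edge occurs exactly once among them.
They never backtrack, so they have length at least three. A facial
walk is \emph{long} if it has length at least four. Any other facial
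walk is a 3-cycle, and hence bounds a face of the triangulation. We
call it \emph{positive} if it is a facial walk of $F$, and
\emph{negative} if its reverse is. Let $X(E)$ be the set of edges that
lie on a positive facial walk of $E$.

\begin{proposition}\label{prop:small-boundary}
  For every embedding $E$ of $G$ in $\Sigma$, we have
  $|\partial X(E)|\le24g$.
\end{proposition}
\begin{proof}
  The regular neighborhood of $E$ has some genus $h\le g$. By Euler's
  formula, there are $f=2n-4-2h$ facial walks. Their lengths
  $\ell_1,\ldots,\ell_f$ add up to $6n-12$, so
  \begin{displaymath}
    \sum_{i=1}^f(\ell_i-3)=6h.
  \end{displaymath}
  Since $\ell\le4(\ell-3)$ for $\ell\ge4$, the long walks have total
  length at most $24g$. It therefore suffices to show that every
  vertex of $\partial X(E)$ lies on a long walk.

  A positive and a negative facial walk cannot share an edge. If they
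  did, they would traverse it in opposite directions. The positive
  walk and the reverse of the negative one would then be facial walks
  of $F$ with a common directed edge, so they would be equal. But if
  $E$ has a 3-cycle as a facial walk in both directions, then the
  vertices of this cycle have degree two.

  Suppose now that no long walk passes through a vertex $v$.
  Consecutive facial walks around $v$ share an edge, so they are all
  positive or all negative. Both sides of every edge at $v$ belong to
  these walks. Hence $X(E)$ contains all edges at $v$ or none of them.
\end{proof}

\begin{proof}[Proof of \Cref{theorem:lower}]
  The set $X(F)$ contains all edges, and the corresponding set for a
  mirror image is empty. Consider a sequence of moves from the mirror
  image to $F$, and let $E$ and $E'$ be consecutive embeddings in it.

  At most four facial walks of $E$ fail to be facial walks of $E'$: at
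  most two that contain the rerouted edge, and at most two that pass
  through the corners where its new ends are inserted. So the edges of
  $X(E)\setminus X(E')$ are contained in four triangles, and they have
  at most twelve endpoints in total. The same is true with $E$ and
  $E'$ interchanged.

  Pass from $X(E)$ to $X(E)\cap X(E')$ in one step, and then to
  $X(E')$ by adding edges one at a time. Each set on the way differs
  from $X(E')$ only in edges of $X(E')\setminus X(E)$. By
  \Cref{prop:small-boundary}, its boundary has at most $24g+12$
  vertices. Doing this for every move yields a sequence as in
  \Cref{lemma:monotone} with $k=24g+12$. Therefore
  $\pw(G)\le24g+13$.
\end{proof}

\section{Grids that cannot be mirrored}

For $k\ge3$, start with the $k\times k$ grid drawn in the sphere. Add
a vertex in each face, including the outer one, and join it to all
vertices of that face. The result is a triangulation $G_k$ with
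$k^2+(k-1)^2+1\le2k^2$ vertices.

The grid is bipartite and the new vertices are pairwise nonadjacent.
So every 3-cycle of $G_k$ consists of a new vertex and two adjacent
grid vertices on its face. No face boundary of the grid has a chord,
hence every 3-cycle bounds a face of $G_k$. Moreover $\pw(G_k)\ge k$,
because $G_k$ contains the $k\times k$ grid, which has treewidth $k$
\cite{Bodlaender98}.

\begin{proof}[Proof of \Cref{cor:main}]
  By \Cref{theorem:lower}, the disc embedding of $G_k$ in the
  orientable surface of genus $g$ is not equivalent to its mirror
  image when $k>24g+13$. This proves the first statement. Taking
  $k=\lfloor\sqrt{n/2}\rfloor$, we also get
  \begin{displaymath}
    g(n)\ge\frac{\lfloor\sqrt{n/2}\rfloor-13}{24}.
  \end{displaymath}
  On the other hand, the planar separator theorem implies that planar
  graphs with $n$ vertices have pathwidth $O(\sqrt n)$
  \cite{LiptonTarjan79,Bodlaender98}. So $g(n)=O(\sqrt n)$ by
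  \Cref{theorem:upper}.
\end{proof}

\end{document}
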